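\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\bZ{{\mathbb Z}}
\def\bQ{{\mathbb Q}}
\def\bR{{\mathbb R}}
\def\bC{{\mathbb C}}
\def\cA{{\mathcal A}}
\def\cF{{\mathcal F}}
\def\cS{{\mathcal S}}
\def\bs{{\mathbf s}}
\newcommand\Aut{\operatorname{Aut}}

\begin{document}

\title[Feynman sums on triangulations]
{Finite type invariants as local Feynman sums on triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all invariants of homology 3-spheres which can be computed from an arbitrary triangulation by summing local weights against entries of a Green's function for the simplicial coboundary. They are exactly the polynomials in the anomaly-free coefficients of the logarithm of the Kontsevich--Kuperberg--Thurston invariant. In particular, all such invariants are of finite type, and every finite type invariant of integral homology spheres is uniquely a polynomial in the Casson invariant with coefficients of this kind. The Casson invariant itself has no such formula. As an illustration, we obtain iterated sums over Whitehead moves of homology marked fatgraphs.
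\end{abstract}

\maketitle

\section{Introduction}

Let $M$ denote an oriented rational homology 3-sphere, and let $T$ denote a triangulation of $M$. Linking numbers and torsion in $M$ are computed by linear algebra in the cochain complex of $T$. From the point of view of Chern--Simons theory, these are the first terms of a perturbative series, whose later terms are the finite type invariants.

Ohtsuki \cite{Ohtsuki} introduced finite type invariants for integral homology spheres. Goussarov and Habiro recast them in terms of Borromean surgeries \cite{GGP,Habiro}, and Moussard \cite{Moussard} developed the theory for rational homology spheres. There are two standard constructions of a universal invariant. That of Le--Murakami--Ohtsuki \cite{LMO,Le} starts from a surgery presentation and a Drinfeld associator. That of Kontsevich \cite{Kontsevich} and Kuperberg--Thurston \cite{KT}, following \cite{AS,BC} and worked out in detail by Lescop \cite{LesConst,LesSplit,LesBook}, starts from compactified configuration spaces of points of $M$.

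Bene--Kawazumi--Penner \cite{BKP} expressed the Johnson homomorphisms as iterated sums attached to Whitehead moves on homology marked fatgraphs. Since Whitehead moves build triangulations of mapping tori, they expected a similar combinatorial description of finite type invariants. The corresponding problem in field theory is to construct a simplicial version of Chern--Simons theory, and it is the stated goal of the program of \cite{Mnev06,Mnev08}. In this paper, we determine which invariants of homology spheres are given by Feynman rules on a triangulation.

A \emph{Green's function} of $T$ is a linear map $h$ of degree $-1$ on simplicial cochains with $dhd=d$. For example, $d^*$ composed with the pseudo-inverse of the combinatorial Laplacian is one. A \emph{Feynman sum} is a finite sum of expressions
\begin{equation}\label{eq:sum}
\sum_{s_1,\dots,s_n} w(s_1,\dots,s_n)\,h(s_1,s_2)\,h(s_3,s_4)\cdots h(s_{2m-1},s_{2m}),\qquad 2m\le n,
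\end{equation}
where the $s_i$ run over the oriented simplices of $T$, and the weight $w$ depends only on the combinatorics of $T$ within a fixed distance of the $s_i$. An invariant $v$ is a \emph{Feynman invariant} if a single Feynman sum equals $v(M)$ for all $M$, $T$ and $h$.

Let $z=\sum_k z_k$ be the logarithm of the Kontsevich--Kuperberg--Thurston invariant, so $z_k(M)$ is a linear combination of connected trivalent graphs with $2k$ vertices. Let $\xi=\sum_k\xi_k$ be its framing anomaly, which is a universal constant, and let $\lambda$ be the Casson--Walker invariant. These are recalled in Section~\ref{sect:background}. Put
\[
\bar z_k=z_k+6\lambda\,\xi_k .
\]
Then $\bar z_1=0$, and $\bar z_k=z_k$ for even $k$. Our main result is the following.

\begin{theorem}\label{thm:main}
A real-valued invariant of integral homology spheres, or of rational homology spheres, is a Feynman invariant if and only if it is a polynomial in the coefficients of $\bar z_2,\bar z_3,\dots$. If it takes rational values, then the weights can be chosen rational.
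\end{theorem}

Together with the universality of $z$, this gives:

\begin{corollary}\label{cor:main}
Every real finite type invariant of integral homology spheres can be written uniquely as $\sum_j v_j\lambda^j$ with Feynman invariants $v_j$. The Casson invariant $\lambda$ is not a Feynman invariant.
\end{corollary}

Theorem~\ref{thm:main} is assembled from the following statements.

\vskip .1in
\noindent Theorem~\ref{thm:existence} constructs Feynman sums for all the $\bar z_k$. They require no framing, spin structure, ordering or base point on $T$.

\vskip .1in
\noindent Theorem~\ref{thm:finitetype} shows that every Feynman invariant is of finite type.

\vskip .1in
\noindent Theorem~\ref{thm:rational} shows that every Feynman invariant is a rational function of Dehn filling coefficients.

\vskip .1in
\noindent Sections~\ref{sect:brieskorn} and~\ref{sect:lens} show that this last property rules out any dependence on $\lambda$ or on the order of $H_1(M)$.
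\vskip .1in

The main construction, in Section~\ref{sect:propagator}, is a propagator on the configuration space of two points which is a quadratic polynomial in $h$ with locally determined coefficients. It depends on a framing of $M$, and a framing requires the global choice of a spin structure. We remove this dependence by subdividing, so that each weight sees the spin structure only on a union of balls, and then averaging over gauge transformations.

We now describe the closest earlier work. For knots, the Goussarov--Polyak--Viro theorem \cite{GPV} identifies the Vassiliev invariants with the invariants given by Gauss diagram formulae, and Theorem~\ref{thm:main} is an analogue for triangulated homology spheres. Lescop \cite{LesTheta} computed the degree one invariant of a combed homology sphere from a Heegaard diagram and the inverse of its intersection matrix. Watanabe \cite{Watanabe} defined invariants in all degrees by counting flow graphs of Morse functions, with contractions of the Morse complexes in the role of $h$. Local cellular actions are known for $BF$ theory, which involves only trees and one-loop graphs \cite{Mnev06,CMR}, and quasilocal structures on cochains are studied in \cite{JF}. Our splitting of the propagator into a local singular part and a smooth remainder follows the usual practice of renormalization, as in \cite{Costello}, and the cancellation in Theorem~\ref{thm:finitetype} is of the kind used in \cite{KT}. Finally, Andersen--Bene--Meilhan--Penner \cite{ABMP} used an associator to obtain a representation of the groupoid of Whitehead moves from a universal finite type invariant.

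Two limitations should be stated. Our weights are defined by integrals which involve auxiliary choices, and we do not give them in closed form. Also, mapping tori are not homology spheres, so we do not treat them. What we obtain in the setting of \cite{BKP} is a formula for the homology sphere associated with an element of the Torelli group (Corollary~\ref{cor:whitehead}).

Section~\ref{sect:background} recalls the results on finite type invariants that we use, and Section~\ref{sect:sums} defines Feynman sums. Section~\ref{sect:propagator} proves the existence half of Theorem~\ref{thm:main}. Section~\ref{sect:surgery} studies Feynman invariants under surgery. In Section~\ref{sect:examples}, we compute with Brieskorn spheres and lens spaces to complete the proof, and then turn to Whitehead moves.

\section{Finite type invariants and configuration space integrals}\label{sect:background}

All 3-manifolds are oriented, and invariants are invariants of oriented homeomorphism type. Chains and cochains have real coefficients unless we say otherwise. Let $\cA^c_k$ be the real vector space spanned by connected vertex-oriented trivalent graphs with $2k$ vertices and no looped edges, modulo the AS and IHX relations. The space $\cA_1^c$ is spanned by the theta graph $\theta$. A \emph{coefficient} of an $\cA^c_k$-valued invariant is its composition with a linear functional.

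\subsection{The universal invariant}
We follow \cite[\S1]{LesConst}. Let $M$ be a rational homology sphere with a point $\infty$, a neighborhood of which is identified with a neighborhood of $\infty$ in $S^3=\bR^3\cup\infty$. Put $\check M=M\setminus\infty$. Let $C_2(M)$ be the compact manifold with corners obtained from $M\times M$ by blowing up $(\infty,\infty)$, and then $\infty\times M$, $M\times\infty$ and the diagonal. Its interior consists of the pairs of distinct points of $\check M$. We write $\iota$ for the exchange of the two points.

A framing $\tau$ of $\check M$ which is standard near $\infty$ determines a smooth map $p_\tau:\partial C_2(M)\to S^2$ with $p_\tau\circ\iota=-p_\tau$. It records the direction from the first point to the second, using $\tau$ over the diagonal and the coordinates near $\infty$ elsewhere. Let $\omega_{S^2}$ be the rotation invariant 2-form on $S^2$ of total area one. A \emph{propagator} for $\tau$ is a closed 2-form $\omega$ on $C_2(M)$ with $\iota^*\omega=-\omega$ which pulls back to $p_\tau^*\omega_{S^2}$ on the boundary.

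For a trivalent graph $\Gamma$ with $2k$ vertices, put
\[
I_\Gamma(\omega)=\int\bigwedge_{e}p_e^*\omega .
\]
The integral is over the configurations of $2k$ distinct points of $\check M$ indexed by the vertices, and $p_e$ selects the two ends of the edge $e$. The maps $p_e$ extend smoothly to a compactification. Hence the integral converges even if arbitrary smooth 2-forms on $C_2(M)$ are placed on the edges.

\begin{theorem}[\cite{KT,LesConst,LesSplit,LesBook}]\label{thm:KKT}
There are constants $\xi_k\in\cA_k^c$, with $\xi_1=-\theta/12$ and $\xi_k=0$ for even $k$, such that the following hold.
\begin{enumerate}
\item[(a)] For any propagator $\omega$ for $\tau$, the element
\[
z_k(M)=\sum_\Gamma\frac{I_\Gamma(\omega)}{|\Aut\Gamma|}\,[\Gamma]+\frac{p_1(\tau)}4\,\xi_k\ \in\cA_k^c
\]
depends only on $M$. Here $\Gamma$ runs over connected graphs with $2k$ vertices, and $p_1(\tau)\in\bZ$ is the Pontryagin number of $\tau$.
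\item[(b)] $z_1=\frac12\lambda\,\theta$, where $\lambda$ is the Casson--Walker invariant in Casson's normalization.
\item[(c)] Each $z_k$ is additive under connected sum.
\item[(d)] The real finite type invariants of integral homology spheres form the polynomial algebra freely generated by the coordinates of $z_1,z_2,\dots$ in bases of the $\cA_k^c$.
\end{enumerate}
\end{theorem}

Since $|\Aut\theta|=12$, parts (a) and (b) give $I_\theta(\omega)=6\lambda+p_1(\tau)/4$. Therefore
\begin{equation}\label{eq:zbar}
\bar z_k(M)=\sum_\Gamma\frac{I_\Gamma(\omega)}{|\Aut\Gamma|}\,[\Gamma]+I_\theta(\omega)\,\xi_k ,
\end{equation}
and $p_1(\tau)$ does not appear.

\subsection{Lagrangian preserving surgeries}
A \emph{rational homology handlebody} is a compact 3-manifold $A$ with the rational homology of a handlebody. Its \emph{Lagrangian} is the kernel of the surjection $H_1(\partial A;\bQ)\to H_1(A;\bQ)$. An \emph{LP-surgery} replaces such an $A\subset M$ by another one $B$ with the same boundary and the same Lagrangian. Borromean surgeries and connected sums with rational homology spheres are examples.

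Given $n$ disjoint LP-surgeries in $M$, let $M_J$ be the result of those indexed by $J\subset\{1,\dots,n\}$, and call $\sum_J(-1)^{|J|}M_J$ their \emph{bracket}. These brackets span a subspace $\cF_n$ of the $\bQ$-vector space on the set of rational homology spheres. An invariant has \emph{degree at most $n$} if its linear extension vanishes on $\cF_{n+1}$. Using only integral homology spheres and Borromean surgeries gives the finite type invariants of Theorem~\ref{thm:KKT}(d); see \cite{GGP}.

For a prime $p$, let $\nu_p(M)$ be the $p$-adic valuation of $|H_1(M;\bZ)|$.

\begin{theorem}[{\cite[Theorem 1.7, Propositions 1.8 and 1.9]{Moussard}}]\label{thm:moussard}
The space $\cF_n/\cF_{n+1}$ is spanned by brackets of $n$ surgeries on $S^3$, each of which is a Borromean surgery or a connected sum with a lens space $L(p,1)$ with $p$ prime. Every invariant of degree at most one has the form $c+\sum_pc_p\nu_p$.
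\end{theorem}

\section{Triangulations and Feynman sums}\label{sect:sums}

By a \emph{triangulation} we mean a finite simplicial complex $T$ whose underlying space is a closed connected oriented 3-manifold. Distances between vertices are measured in the 1-skeleton.

Let $\bs=(s_1,\dots,s_n)$ be a tuple of oriented simplices. Let $N_r(\bs)$ be the union of the tetrahedra which have a vertex within distance $r$ of some $s_i$. The \emph{$r$-type} of $\bs$ is the class of $(N_r(\bs),\bs)$ under orientation preserving simplicial isomorphisms. A \emph{weight} of \emph{range} $r$ is a real function on the set of $r$-types of $n$-tuples.

A \emph{Green's function} of a complex with differential $d$ is a linear map $h$, of degree opposite to that of $d$, such that $dhd=d$. Equivalently, the operator
\[
\Pi=1-dh-hd
\]
satisfies $d\Pi=0$ and $\Pi d=0$. A Green's function of $T$ is one of $C^*(T)$, or by transposition one of $C_*(T)$. We write $h(s,s')$ for its matrix entries, which vanish unless $\dim s'=\dim s+1$.

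\begin{definition}
A \emph{Feynman sum} $F(T,h)$ is a finite sum of expressions \eqref{eq:sum} in which $w$ is a weight. Let $\cS$ be the class of integral homology spheres or the class of rational homology spheres. A real invariant $v$ on $\cS$ is a \emph{Feynman invariant} if there is a Feynman sum $F$ with $F(T,h)=v(M)$ for every $M\in\cS$, every triangulation $T$ of $M$, and every Green's function $h$ of $T$.
\end{definition}

\begin{lemma}\label{lem:algebra}
The Feynman invariants form an algebra. A Feynman invariant with rational values is computed by a Feynman sum with rational weights.
\end{lemma}

\begin{proof}
The $r$-type of a tuple determines the $r'$-type of each subtuple for $r'\le r$, so products of Feynman sums are Feynman sums. For the second claim, apply a $\bQ$-linear retraction $\bR\to\bQ$ to all the weights. The identity $F(T,h)=v(M)$ persists for rational $h$. It then holds for all $h$, because the Green's functions of $T$ form an affine space defined over $\bQ$.
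\end{proof}

We shall repeatedly transport Green's functions from one complex to another.

\begin{lemma}\label{lem:transfer}
Let $i:D\to C$ and $p:C\to D$ be maps of complexes with $1-ip=dK+Kd$. If $h$ is a Green's function of $D$, then $K+ihp$ is a Green's function of $C$.
\end{lemma}

\begin{proof}
We have $d(K+ihp)d=dKd+i\,dhd\,p=(1-ip)d+ipd=d$.
\end{proof}

\section{Local propagators}\label{sect:propagator}

Until Section~\ref{sect:remove}, the triangulation $T$ of $M$ carries \emph{decorations}: a total order on its vertices, a base vertex $\infty$, and, from Section~\ref{sect:framing} on, a sign on each edge. \emph{Decorated types} are defined using isomorphisms which preserve the decorations. For a simplex $s$, let $U_s$ be its open star. It is contractible, and it is the intersection of the $U_v$ over the vertices $v$ of $s$.

A structure on $M$, defined for every decorated $T$, is \emph{local} if there is an $r$ independent of $T$ such that its restriction to $U_v$ is determined by the decorated $r$-type of $v$. This means that the restriction is preserved by decorated isomorphisms $(N_r(v),v)\to(N_r(v'),v')$, where $v'$ may lie in another triangulation. For structures on $M\times M$ or $C_2(M)$ we use instead the part over $U_u\times U_v$ and the type of the pair $(u,v)$.

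There is at most one isomorphism between two ordered complexes. Suppose, then, that we need an object near a simplex, or near a pair of vertices, subject to conditions which involve only local structures. For $r$ large enough, we may choose it for one representative of each decorated $r$-type and transport it to all the others. We call this \emph{choosing locally}.

\subsection{Smooth structure and de Rham homotopy}

\begin{lemma}\label{lem:smooth}
There are a local smooth structure on $M$, local oriented charts $\phi_v:U_v\to\bR^3$, a local partition of unity $\{\rho_v\}$ with $\rho_v$ compactly supported in $U_v$, and a local Riemannian metric.
\end{lemma}

\begin{proof}
Make each tetrahedron a regular Euclidean one with unit edges. This gives a smooth structure off the 1-skeleton. On the open star of an edge with cone angle $\alpha$, take cylindrical coordinates $(t,\varrho,\vartheta)$ and use $(t,\varrho\, e^{2\pi i\vartheta/\alpha})$ as a chart. This extends the smooth structure to the complement of the vertices.

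In these charts, the distance to a vertex $v$ and the radial vector field at $v$ are smooth on $U_v\setminus v$. A small sphere about $v$ is therefore a smooth 2-sphere. Choose locally an orientation preserving diffeomorphism of it with a round sphere, and extend radially to obtain $\phi_v$.

Next choose locally smooth functions $f_v\ge0$, compactly supported in $U_v$ and positive wherever the barycentric coordinate of $v$ is at least $1/4$. Put $\rho_v=f_v/\sum_uf_u$. The metric is the sum over $v$ of $\rho_v$ times the Euclidean metric of the chart $\phi_v$.
\end{proof}

\begin{lemma}\label{lem:weil}
There are maps of complexes $R:\Omega^*(M)\to C^*(T)$ and $W:C^*(T)\to\Omega^*(M)$, and an operator $P_0$ on $\Omega^*(M)$, such that
\[
1-WR=dP_0+P_0d .
\]
The value of each of them near a vertex is computed from the restriction of its argument to a neighborhood of bounded radius, by a rule which depends only on the decorated type of that neighborhood. They preserve smooth dependence on parameters.
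\end{lemma}

\begin{proof}
This is Weil's proof of the de Rham theorem. Let $(E,D)$ be the \v Cech--de Rham complex of the cover $\{U_v\}$, with its two inclusions $j_1:\Omega^*(M)\to E$ and $j_2:C^*(T)\to E$. The augmented rows are contracted by the partition of unity. The augmented columns are contracted by the Poincar\'e operators of smooth contractions of the $U_s$, which we choose locally.

The usual zig-zag \cite[\S9]{BottTu} gives maps of complexes $r_1:E\to\Omega^*(M)$ and $r_2:E\to C^*(T)$, and a homotopy $L$, with $r_1j_1=1$ and $1-j_2r_2=DL+LD$. Each is a sum of composites of a bounded number of differentials and contractions, since $E$ is concentrated in bidegrees $(a,b)$ with $0\le a,b\le3$. Take $R=r_2j_1$, $W=r_1j_2$ and $P_0=r_1Lj_1$.
\end{proof}

Now let $h$ be a Green's function of $T$, and put
\[
P=P_0+WhR,\qquad Q=W\Pi R .
\]
Then $dP+Pd=1-Q$ and $dQ=Qd=0$. These operators act on forms on $M\times M$ in either variable. With the Koszul sign rule, $\mathbf P=P\otimes1+Q\otimes P$ satisfies
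\[
d\mathbf P+\mathbf Pd=1-Q\otimes Q,\qquad (Q\otimes Q)\,d=0 .
\]
Hence
\begin{equation}\label{eq:primitive}
d\,\mathbf P\kappa=\kappa\quad\text{for every exact form $\kappa$ on $M\times M$.}
\end{equation}
Note that $\mathbf P$ is a polynomial of degree at most two in the entries of $h$.

\subsection{Framings}\label{sect:framing}

Orthonormalizing the coordinate frame of $\phi_v$ gives a frame over $U_v$, and so transition functions $g_{uv}:U_{uv}\to SO(3)$ for the edges $u<v$. Choose locally lifts $\tilde g_{uv}$ to the group $S^3$ of unit quaternions. For a triangle $u<v<w$, the function $\tilde g_{uv}\tilde g_{vw}\tilde g_{uw}^{-1}$ is a constant $o(uvw)=\pm1$. The cochain $o$ is local and represents $w_2(M)=0$.

A \emph{spin cocycle} is a function $c$ from the edges to $\{\pm1\}$ with coboundary $\delta c=o$. From now on, the signs in our decoration form a spin cocycle.

We identify a neighborhood of $\infty\in M$ with a neighborhood of $\infty\in S^3$ by the chart $\phi_\infty$ followed by a fixed orientation preserving inversion.

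\begin{lemma}\label{lem:framing}
There is a local framing $\tau$ of $\check M$ which is standard near $\infty$.
\end{lemma}

\begin{proof}
The transition functions $c(uv)\tilde g_{uv}$ define a quaternionic line bundle, whose unit sphere bundle double covers the oriented orthonormal frame bundle. Since $S^3$ is 2-connected, we can choose locally a continuous unit section over the vertices, edges, triangles and tetrahedra in turn. Then choose locally, on each $U_v$, a smooth section $\sigma_v$ at distance less than one from it. The section $\sum_v\rho_v\sigma_v$ is smooth and nowhere zero, so it defines a local framing of $M$.

Finally, $\pi_2(GL_3^+(\bR))=0$. We can therefore choose locally a modification of this framing, inside a small punctured ball about $\infty$, which is standard near $\infty$.
\end{proof}

\subsection{The propagator}

For a tuple $\bs=(s_1,\dots,s_{2m})$, write $h(\bs)=h(s_1,s_2)\cdots h(s_{2m-1},s_{2m})$.

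\begin{proposition}\label{prop:propagator}
There are smooth 2-forms $\omega_\bs$ on $C_2(M)$, indexed by the tuples $\bs$ of $0$, $2$ or $4$ simplices, with the following properties.
\begin{enumerate}
\item[(a)] For some $r$ independent of $T$, the restriction of $\omega_\bs$ over $U_u\times U_v$ is determined by the decorated $r$-type of $(\bs,u,v,\infty)$.
\item[(b)] If $M$ is a rational homology sphere and $h$ is a Green's function of $T$, then $\omega=\sum_\bs h(\bs)\,\omega_\bs$ is a propagator for $\tau$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first construct a local form with the correct boundary values. On the part of $C_2(M)$ over $U_u\times U_v$, choose locally a smooth map $q_{uv}$ to $\bR^3$ which equals $p_\tau$ on the boundary. Put
\[
q'=\sum_{u,v}\rho_u(x)\rho_v(y)\,q_{uv},\qquad q=\tfrac12(q'-q'\circ\iota),
\]
where $(x,y)$ denotes the projection to $M\times M$. Then $q:C_2(M)\to\bR^3$ is local, extends $p_\tau$, and satisfies $q\circ\iota=-q$.

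Let $\Omega$ be the radial pullback of $\omega_{S^2}$ to $\bR^3\setminus0$, multiplied by a fixed radial function which is $0$ near the origin and $1$ outside the ball of radius $1/2$. The form $\omega_0=q^*\Omega$ is local and antisymmetric. It pulls back to $p_\tau^*\omega_{S^2}$ on the boundary, and it is closed near the boundary.

Thus $\kappa=d\omega_0$ has compact support in the interior of $C_2(M)$, and we extend it by zero to $M\times M$. If $M$ is a rational homology sphere, then $H^*_c(\check M)$ is concentrated in degree three. So $H^3_c(\check M\times\check M)=0$, and $\kappa$ is exact. As $\iota^*\kappa=-\kappa$, equation \eqref{eq:primitive} shows that
\[
\eta'=\tfrac12\big(\mathbf P\kappa-\iota^*\mathbf P\kappa\big)
\]
is an antisymmetric primitive of $\kappa$.

Let $\gamma$ be the pullback of $\eta'$ to $\infty\times M$. It is closed, because $\kappa$ vanishes near $\infty\times M$. Put
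\[
\eta=\eta'-\mathrm{pr}_2^*\gamma+\mathrm{pr}_1^*\gamma .
\]
This is again an antisymmetric primitive of $\kappa$. It pulls back to zero on $\infty\times M$ by construction, and on $M\times\infty$ and the diagonal by antisymmetry. Every boundary face of $C_2(M)$ projects into one of these three submanifolds. Therefore $\omega=\omega_0-\eta$ is a propagator for $\tau$.

The formula defining $\omega$ is a polynomial of degree at most two in the entries of $h$, and we let the $\omega_\bs$ be its coefficients. Each is obtained from $\omega_0$ and the basic cochains of the simplices in $\bs$ by a bounded number of the following operations: $d$, $W$, $R$, $P_0$, $\iota^*$, evaluation on a simplex of $\bs$, and setting one variable equal to $\infty$. Property (a) now follows from Lemma~\ref{lem:weil}.
\end{proof}

\begin{corollary}\label{cor:decorated}
For each $\Gamma$, the integral $I_\Gamma(\omega)$ is a finite sum of expressions \eqref{eq:sum} in which the last simplex is fixed to be $\infty$ and the weights are functions of decorated types.
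\end{corollary}

\begin{proof}
Expand $\omega$ on each edge $e$ of $\Gamma$, and insert the partition of unity at each of the $2k$ points:
\[
I_\Gamma(\omega)=\sum_{(\bs_e)}\ \sum_{v_1,\dots,v_{2k}}\Big(\int\prod_{i}\rho_{v_i}(x_i)\bigwedge_ep_e^*\omega_{\bs_e}\Big)\prod_eh(\bs_e).
\]
Each integral converges. By Proposition~\ref{prop:propagator}(a), it is determined by the decorated $r$-type of the tuple formed by the $\bs_e$, the $v_i$ and $\infty$.
\end{proof}

In particular, $6\lambda(M)+p_1(\tau)/4$ is given by such a decorated sum.

\subsection{Removing the decorations}\label{sect:remove}

\begin{theorem}\label{thm:existence}
Every coefficient $v$ of $\bar z_k$ is a Feynman invariant of rational homology spheres.
\end{theorem}

\begin{proof}
By \eqref{eq:zbar} and Corollary~\ref{cor:decorated}, there is a decorated sum $F_0$ with $F_0(T,h)=v(M)$ for all decorated $T$ and all $h$. Let $n$ bound the lengths of its tuples. Let $r$ bound the ranges of its weights and of the cochain $o$. We remove the three decorations in turn.

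\smallskip
\emph{The signs.} Let $T$ have an order and a base vertex. Fix $N$ with
\[
n(2r+3)(3/4)^N<1/4,
\]
and let $T'$ be the $N$th barycentric subdivision of $T$. Give $T'$ the same base vertex, and order its vertices lexicographically by their barycentric coordinates in $T$. The \emph{carrier} of a simplex of $T'$ is the smallest simplex of $T$ containing it.

Let $p:C^*(T')\to C^*(T)$ be dual to subdivision. Let $i:C^*(T)\to C^*(T')$ be induced by sending each vertex to the least vertex of its carrier. By induction over the standard ordered simplices, there is a homotopy $K$ between $1$ and $ip$ whose transpose preserves the chains on each simplex of $T$ and is given there by a fixed formula. By Lemma~\ref{lem:transfer}, a Green's function $h$ of $T$ gives the Green's function $h'=K+ihp$ of $T'$.

Fix a spin cocycle $c$ on $T'$. Average the identity $F_0(T',h')=v(M)$ over the spin cocycles $c\cdot\delta\epsilon$, where $\epsilon$ runs over all sign functions on the vertices of $T'$. The averaged weight of a tuple $\bs'$ depends on $c$ only through its restrictions to the components of $N_r(\bs')$, each taken modulo coboundaries.

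Such a component has diameter at most $n(2r+3)$ in $T'$. Along an edge of $T'$, a barycentric coordinate of $T$ changes by at most $(3/4)^N$, and at any point some barycentric coordinate is at least $1/4$. So there is a vertex $u$ of $T$ whose coordinate is positive on the whole component. The component then lies in the closed star of $u$ in $T$, and $u$ is a vertex of the carrier of some $s'_i$. This star is contractible. Hence the equation $\delta c=o$ determines $c$ on it modulo coboundaries.

It follows that the averaged weight does not depend on $c$. It depends only on the positions of the $s_i'$ in their carriers, and on the ordered type in $T$, of some fixed range, of the tuple of carriers. The entries of $K$, $i$ and $p$ are determined in the same way. Substitute $h'=K+ihp$, and sum over the simplices of $T'$ with given carriers. We obtain a sum $F_1$ with $F_1(T,h)=v(M)$, whose tuples end with $\infty$ and whose weights involve no signs.

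\smallskip
\emph{The base vertex.} On $C^0(T)$, the operator $\Pi=1-hd$ is a projection onto the constants, so $\sum_u\Pi(u,u)=1$. Multiply $F_1$ by
\[
\Pi(\infty,\infty)=1-\sum_eh(\infty,e)\,d(e,\infty),
\]
where $e$ runs over the edges, and sum over all choices of $\infty$. The result is a sum $F_2$ with $F_2(T,h)=v(M)$, whose weights are functions of ordered types.

\smallskip
\emph{The order.} Average $F_2$ over all orders on the vertices of $T$. A uniformly random order induces a uniformly random order on any subset, so the averaged weights are functions of undecorated types.
\end{proof}

Together with Lemma~\ref{lem:algebra}, this proves the ``if'' part and the last sentence of Theorem~\ref{thm:main}.

\section{Feynman invariants under surgery}\label{sect:surgery}

We now turn to the converse. Throughout this section, $v$ is a Feynman invariant on $\cS$, computed by a sum $F$ with tuples of length at most $n$ and weights of range at most $r$. We work with chains, and we exploit the freedom to choose $T$ and $h$. Whenever triangulated pieces are glued, we take their boundaries to be full subcomplexes, so that the result is a simplicial complex.

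\subsection{Finite type}

\begin{theorem}\label{thm:finitetype}
The invariant $v$ vanishes on the bracket of any $n+1$ disjoint LP-surgeries for which all the $M_J$ lie in $\cS$.
\end{theorem}

\begin{proof}
Let the surgeries replace $A_j$ by $B_j$, and let $X$ be the exterior of the $A_j$ in $M$. Triangulate $X$ and all the $A_j$ and $B_j$ compatibly, with distinct components of $\partial X$ at distance more than $2r+4$. This gives triangulations $T_J$ of the $M_J$.

The maps from $H_*(\partial A_j)$ to $H_*(A_j)$ and to $H_*(B_j)$ are surjective and have the same kernel. Choose cycles representing a basis of this kernel. Let $D_j$ be the complex obtained from $C_*(\partial A_j)$ by adjoining, for each of these cycles, a generator which has it as boundary. Choosing chains bounded by the cycles embeds $D_j$ quasi-isomorphically in both $C_*(A_j)$ and $C_*(B_j)$. As we work over a field, each of these two complexes is the direct sum of $D_j$ and a contractible complex. Fix such splittings and contractions.

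Let $D$ be the union of $C_*(X)$ and the $D_j$. It does not depend on $J$. The splittings give maps $i_J:D\to C_*(T_J)$ and $p_J:C_*(T_J)\to D$, which are the identity on $C_*(X)$, and a homotopy $K_J$ between $1$ and $i_Jp_J$, which vanishes on $C_*(X)$. Fix a Green's function $h_D$ of $D$, and put
\[
h_J=K_J+i_Jh_Dp_J .
\]
For a simplex $s$ of $T_J$, the chains $p_Js$ and $K_Js$ do not depend on $J$. The coefficient of a simplex $s'$ in $i_J(\cdot)$ depends on $J$ only if $s'$ lies in some $A_j$ or $B_j$, and then only on whether $j\in J$.

Now index the terms of all the sums $F(T_J,h_J)$ by tuples $\bs$ of simplices of $X$, the $A_j$ and the $B_j$. A term is zero if some $s_i$ is absent from $T_J$. Each $s_i$ lies within distance $r+1$ of at most one surgery region, so some region $j$ is farther than this from all of them. Changing whether $j\in J$ then alters neither the presence of $\bs$ in $T_J$, nor its $r$-type, nor the entries of $h_J$ in the term. The term therefore cancels in the alternating sum over $J$.
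\end{proof}

\subsection{Stacks of layers}\label{sect:layers}

A \emph{layer} is a triangulation $L$ of the product of a closed surface with an interval. Let $\Sigma$ and $\Sigma'$ be its initial and final ends. Choose a chain retraction $\pi:C_*(L)\to C_*(\Sigma)$ and a homotopy $k$, vanishing on $C_*(\Sigma)$, with $1-\pi=\partial k+k\partial$. We call the restriction $\Phi:C_*(\Sigma')\to C_*(\Sigma)$ of $\pi$ the \emph{transfer map}.

Any chain map $\Phi'$ which agrees with $\Phi$ on homology is also a transfer map. Indeed, over a field we have $\Phi'-\Phi=\partial\epsilon+\epsilon\partial$ for some $\epsilon$. Extend $\epsilon$ by zero to the other simplices of $L$, and replace $\pi$ by $\pi+\partial\epsilon+\epsilon\partial$ and $k$ by $k-\epsilon$.

Suppose that $T$ is obtained from a triangulated manifold $Y$ by stacking layers $L_1,\dots,L_l$ on a boundary component and closing up with a triangulated manifold $V$. Write $C_*(T)=C'\oplus C''$ as a vector space, where $C''$ is spanned by the simplices of $V$ not in $\partial V$, and $C'$ by all the others. The boundary on $C''$ has components $\alpha:C''\to C'$ and $\partial'':C''\to C''$. For a simplex $s$ of $L_j$, put
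\begin{equation}\label{eq:stack}
ps=\Phi_1\cdots\Phi_{j-1}\pi_js,\qquad
Ks=k_js+\sum_{m<j}k_m\Phi_{m+1}\cdots\Phi_{j-1}\pi_js .
\end{equation}
On $C_*(Y)$ and on $C''$, put $p=1$ and $K=0$. Let $D=C_*(Y)\oplus C''$, with boundary $p\alpha+\partial''$ on $C''$. Define $i:D\to C_*(T)$ to be the inclusion on $C_*(Y)$ and $1-K\alpha$ on $C''$.

A telescoping sum gives $1-p=\partial K+K\partial$ on $C'$. Using $\partial\alpha=-\alpha\partial''$, it follows that $i$ and $p$ are chain maps with $1-ip=\partial K+K\partial$. So each Green's function $h_D$ of $D$ gives the Green's function
\begin{equation}\label{eq:stackgreen}
h=K+ih_Dp
\end{equation}
of $T$. The complex $D$ depends on the layers only through the product $\Phi_1\cdots\Phi_l$. The same formulae apply with one stack on each of several boundary components of $Y$.

\subsection{Dehn filling}

Let $Y$ be a compact connected 3-manifold whose boundary consists of $t$ tori, with homology bases $(\mu_1,\gamma_1),\dots,(\mu_t,\gamma_t)$. For $x\in\bZ^t$, let $Y(x)$ be the Dehn filling along the slopes $\mu_j+x_j\gamma_j$.

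\begin{theorem}\label{thm:rational}
Suppose that $Y(x^0)$ is a rational homology sphere. There are a polynomial $\Delta\in\bR[x]$ with $\Delta(x^0)\ne0$, and an element $f\in\bR[x,\Delta^{-1}]$, such that
\[
v(Y(x))=f(x)\quad\text{whenever $Y(x)\in\cS$ and $\Delta(x)\neq0$.}
\]
\end{theorem}

\begin{proof}
Triangulate $Y$. For the $j$th boundary torus $\Sigma$, fix a triangulated solid torus with boundary $\Sigma$ and meridian $\mu_j$. Fix also two layers $L_\pm$, with both ends identified with $\Sigma$, which realize the Dehn twists $\mu_j\mapsto\mu_j\pm\gamma_j$. Split $C_*(\Sigma)$ as the sum of its homology and a contractible complex, and take transfer maps which are the identity on the second summand. They then have the form $\Phi_\pm=1\pm N$ with $N^2=0$.

On the $j$th torus, stack a run of $a_j$ copies of $L_+$ and a run of $b_j$ copies of $L_-$, and then attach the solid torus. This gives a triangulation $T_{a,b}$ of $Y(x)$ with $x=a-b$. The total transfer map of the $j$th stack is $1+x_jN$. So $D$ is a fixed graded vector space whose boundary matrices are polynomial in $x$.

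For each boundary matrix, choose a square submatrix of maximal size which is invertible at $x^0$, and let $\Delta$ be the product of their determinants. If $Y(x)$ is a rational homology sphere, then the boundary matrices have the same ranks at $x$ as at $x^0$, since the ranks are determined by the Betti numbers. If also $\Delta(x)\ne0$, then the inverses of the chosen submatrices, extended by zero, form a Green's function $h_D$. Its entries lie in $\bR[x,\Delta^{-1}]$. Let $h$ be given by \eqref{eq:stackgreen}.

We claim that, once all $a_j$ and $b_j$ exceed a constant, $F(T_{a,b},h)$ is given by an element $\tilde f(a,b)$ of $\bR[a,b,\Delta(a-b)^{-1}]$. A simplex of $T_{a,b}$ either belongs to a fixed finite set, or is specified by a run, a position in the run, and a simplex of the model layer. The positions occupied by a tuple $\bs$ cut each run into gaps. Call a gap \emph{long} if it has more than $2r+4$ layers.

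Sort the tuples into finitely many classes by recording everything except the lengths of the long gaps. On each class the weights are constant. A product of consecutive transfer maps is linear in the numbers of layers of the two kinds. So by \eqref{eq:stack} and \eqref{eq:stackgreen}, the entries $h(s_i,s_{i'})$ are, on each class, polynomials in the lengths of the long gaps and in the entries of $h_D$. When the runs are long enough, each contains a long gap. The sum of a polynomial over all lengths of the long gaps in a run is then a polynomial in the length of the run. This proves the claim.

Finally, fix $x$ with $Y(x)\in\cS$ and $\Delta(x)\ne0$. The polynomial $b\mapsto\tilde f(x+b,b)$ equals $v(Y(x))$ whenever all the $b_j$ are large integers, so it is constant. Take $f(x)=\tilde f(x,0)$.
\end{proof}

\section{Examples}\label{sect:examples}

We apply the preceding section to three families of manifolds. The first two complete the proof of Theorem~\ref{thm:main}.

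\subsection{Brieskorn spheres and the Casson invariant}\label{sect:brieskorn}

Let $Y$ be the product of a pair of pants with a circle. Let each $\mu_j$ be the circle fibre, and let the $\gamma_j$ be the oriented boundary curves of the pair of pants. Then $Y(x)$ is an integral homology sphere at every integer point of the quadric
\[
X:\quad x_1x_2+x_2x_3+x_3x_1=1 .
\]
Reflecting the circle shows that $Y(-x)=-Y(x)$.

Put $e_1=x_1+x_2+x_3$ and $e_3=x_1x_2x_3$. On the real points of $X$ we have $e_1^2\ge2$. Let $X_\pm$ be the set of integer points of $X$ with $\pm e_1>0$ and $e_3\ne0$. The map
\[
x\longmapsto\begin{pmatrix}x_1+x_3&x_3\\ x_3&x_2+x_3\end{pmatrix}
\]
identifies $X$ with the variety of symmetric matrices of determinant one, which is a single orbit of $SL_2(\bC)$. So $X$ is irreducible, and the $SL_2(\bZ)$-orbits of plus and minus the identity are Zariski dense in it. Hence both $X_+$ and $X_-$ are Zariski dense in $X$.

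\begin{lemma}\label{lem:casson}
For one of the two orientations of $Y$,
\[
\lambda(Y(x))=\frac{e_3+3e_1}{24}\mp\frac14\qquad\text{for }x\in X_\pm .
\]
\end{lemma}

\begin{proof}
Since $\lambda$ changes sign with the orientation, it suffices to treat $x\in X_+$. We have $(x_1+x_3)(x_2+x_3)=1+x_3^2$ and its permutations, so the pairwise sums of the $x_j$ are all positive. The $x_j$ cannot all be positive integers, so we may assume $x_1<0<x_2,x_3$. The Euler number of the Seifert fibration is, up to a fixed sign, $\sum_j1/x_j=1/e_3<0$. So for one orientation of $Y$, the manifold $Y(x)$ is the Brieskorn sphere $\Sigma(a_1,a_2,a_3)$ with $a_j=|x_j|$, for all $x\in X_+$.

With $A=a_1a_2a_3$, the Casson invariant of this sphere is
\[
\lambda=-\frac18+\frac1{24A}\Big(1-A^2+\sum_j\frac{A^2}{a_j^2}\Big)-\frac12\sum_js(A/a_j,a_j),
\]
where $s$ is the Dedekind sum \cite{FS,NW}. Here $A=-e_3$ and $\sum_jA^2/a_j^2=1-2e_1e_3$. The equation of $X$ shows that $A/a_j$ is congruent modulo $a_j$ to $1$ for $j=1$, and to $-1$ for $j=2,3$. Since $s(\pm1,a)=\pm\big(\frac a{12}-\frac14+\frac1{6a}\big)$, we get
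\[
\sum_js(A/a_j,a_j)=-\frac{e_1}{12}+\frac14-\frac1{6e_3},
\]
and substitution gives the formula.
\end{proof}

For example, $x=(-2,3,7)$ gives $\lambda=-1$, and $x=(-3,4,13)$ gives $\lambda=-5$. The term $\mp\frac14$ prevents $\lambda$ from being a rational function on $X$. This should be compared with the formula of Bar-Natan--Lawrence \cite{BL} for the Le--Murakami--Ohtsuki invariant of Seifert spaces, in which such signs occur only in the coefficient of $\theta$.

\begin{proof}[Proof of Theorem~\ref{thm:main} for integral homology spheres]
Let $v$ be a Feynman invariant. By Theorems~\ref{thm:finitetype} and~\ref{thm:KKT}(d), we have $v=\Psi(\bar z,\lambda)$ for a polynomial $\Psi$, where $\bar z$ stands for $(\bar z_2,\dots,\bar z_k)$ for some $k$. We must show that $\Psi$ does not depend on its last variable.

Fix $x^0\in X_+$. By Theorems~\ref{thm:existence} and~\ref{thm:rational}, there is a rational map $\zeta$ on $X$, regular at $x^0$, with $\bar z(Y(x))=\zeta(x)$ at the integer points of a dense open subset of $X$. Let $M$ be any integral homology sphere. By Theorem~\ref{thm:rational} applied to $M\#Y$, there is likewise a rational function $f$ on $X$ with $v(M\#Y(x))=f(x)$ at the integer points of a dense open subset.

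Put $\ell=(e_3+3e_1)/24$. By additivity and Lemma~\ref{lem:casson}, the equality
\[
f=\Psi\big(\bar z(M)+\zeta,\ \lambda(M)+\ell\mp\tfrac14\big)
\]
holds on $X_\pm$ outside a proper subvariety. As both $X_+$ and $X_-$ are dense, it holds for both signs as an identity of rational functions on $X$. Equating the two right-hand sides and evaluating at $x^0$ gives
\begin{multline*}
\Psi\big(\bar z(M)+\zeta(x^0),\ \lambda(M)+\ell(x^0)-\tfrac14\big)\\
=\Psi\big(\bar z(M)+\zeta(x^0),\ \lambda(M)+\ell(x^0)+\tfrac14\big).
\end{multline*}
By Theorem~\ref{thm:KKT}(d), the points $(\bar z(M),\lambda(M))$ are Zariski dense as $M$ varies. So $\Psi$ has period $\frac12$ in its last variable, and is therefore independent of it.
\end{proof}

Corollary~\ref{cor:main} follows, since $\lambda$ and the coordinates of the $\bar z_k$ with $k\ge2$ freely generate the algebra of finite type invariants.

\subsection{Lens spaces and the order of homology}\label{sect:lens}

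\begin{proof}[Proof of Theorem~\ref{thm:main} for rational homology spheres]
Let $v$ be a Feynman invariant of rational homology spheres. By the case just proved and Theorem~\ref{thm:existence}, we may subtract a polynomial in the coefficients of the $\bar z_k$ and assume that $v$ vanishes on integral homology spheres. We must show that $v=0$.

Suppose not. By Theorem~\ref{thm:finitetype}, there is an $n\geq 0$ such that $v$ vanishes on $\cF_{n+1}$ but not on $\cF_n$. Then $v$ is nonzero on one of the brackets of Theorem~\ref{thm:moussard}. This bracket must involve a lens space, so it has the form $b\#(S^3-L(p,1))$ with $b\in\cF_{n-1}$ and $p$ prime.

The invariant $u(M)=v(b\#M)$ has degree at most one. So $u=c+\sum_qc_q\nu_q$, and $c_p\ne0$. Apply Theorem~\ref{thm:rational} to the connected sums of a solid torus with the finitely many manifolds occurring in $b$. It shows that $u(L(m,1))$ is a rational function of $m$ for large $m$. But $u(L(p^j,1))=c+c_pj$ for all $j$, and no rational function grows logarithmically.
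\end{proof}

\subsection{Whitehead moves}

We end in the setting of \cite{BKP}, whose terminology we use. Fix a genus $g$ Heegaard splitting of $S^3$. Let $\Sigma_{g,1}$ be the complement of a disc in the splitting surface, and fix a basis of $H=H_1(\Sigma_{g,1})$ and a marked trivalent bordered fatgraph $G_0$. An element $\varphi$ of the Torelli group of $\Sigma_{g,1}$ is represented by a sequence of Whitehead moves
\[
G_0\to G_1\to\dots\to G_l=\varphi(G_0),\qquad l\ge1,
\]
and each oriented edge of each $G_j$ is marked by an element of $H$. Let $M_\varphi$ be the homology sphere obtained by inserting the mapping cylinder of $\varphi$ between the two handlebodies.

\begin{corollary}\label{cor:whitehead}
For every polynomial $v$ in the coefficients of the $\bar z_k$, there are $n$ and $r$ such that
\[
v(M_\varphi)=\sum_{m\le n}\ \sum_{0\le j_1<\dots<j_m\le l}\Psi_{j_1,\dots,j_m}
\]
for all such sequences. Here $\Psi_{j_1,\dots,j_m}$ is a polynomial in the coordinates of the $H$-markings of $G_{j_1},\dots,G_{j_m}$. It depends only on the unmarked moves within $r$ steps of these indices, and on the differences between consecutive terms of $0,j_1,\dots,j_m,l$, truncated at $r$.
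\end{corollary}

\begin{proof}
For each of the finitely many unmarked fatgraphs, fix a triangulation of the associated closed surface, and split its chain complex as the sum of its homology and a contractible complex. For each unmarked Whitehead move, fix a layer realizing it, with the transfer map which is the induced isomorphism on the homology summands and zero on the contractible ones. Stacking these layers between two fixed triangulated handlebodies gives a triangulation of $M_\varphi$.

A product of consecutive transfer maps identifies the homologies of two of the surfaces through their markings. Its entries are therefore constants or linear combinations of intersection numbers of the $H$-markings of the two fatgraphs. Since $\varphi$ acts trivially on $H$, the total product is independent of the sequence, and we can fix $D$ and $h_D$. Now evaluate a Feynman sum for $v$ with the Green's function \eqref{eq:stackgreen}, and group its terms by the set of layers which they occupy, counting the two handlebodies as occupying the indices $0$ and $l$.
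\end{proof}

\end{document}
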